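\documentclass[10pt,a4paper,fleqn]{article}

\usepackage[paper=a4paper,left=25mm,right=25mm,top=25mm,bottom=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\Ptri}{\Phi^{\mathrm{tri}}}
\newcommand{\Psp}{\Phi^{\mathrm{sp}}}
\newcommand{\Det}[1]{{\det}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
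\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Krishnamoorthy--Gupta conjecture for normal precision matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical minimax estimator of a normal precision matrix rescales the Cholesky factor of the sample covariance matrix and therefore depends on the order of the coordinates. In 1989, Krishnamoorthy and Gupta applied the same constants to the sample eigenvalues and conjectured that the resulting orthogonally equivariant estimator is minimax as well. For the entropy loss, this was known in dimensions $p\leq3$. We prove it in every dimension and for all degrees of freedom $n\geq p+2$. For the quadratic loss, the second loss that they considered, we show that the conjecture is false when $p$ is large and $n/p$ is close to one, and that it is true whenever $n\geq100p$. The proofs decompose the estimator along nested spectral projections. The main tool is a coupling that bounds the Mahalanobis distances on all leading sample eigenspaces simultaneously by means of a single Dirichlet vector. It also shows that the usual $F$ control limit for principal component scores is valid in finite samples, whatever the dimension and the covariance matrix.
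\end{abstract}

\section{Introduction}\label{sec:intro}

For a Wishart matrix $S\sim\cW_p(n,\Sigma)$ with unknown positive definite $\Sigma$, an estimator $\Phi=\Phi(S)$ of the precision matrix $\Sigma^{-1}$ is commonly assessed by the \emph{entropy loss} or the \emph{quadratic loss},
\begin{align}\label{eq:losses}
L_1(\Phi,\Sigma):=\tr(\Phi\Sigma)-\log\det(\Phi\Sigma)-p,
\qquad
L_2(\Phi,\Sigma):=\tr\bigl[(\Phi\Sigma-I_p)^2\bigr].
\end{align}
We write $\cR_j(\Phi,\Sigma):=\E L_j(\Phi(S),\Sigma)$ for the risks. Let $S=TT^\top$ be the Cholesky decomposition, with $T$ lower triangular. For each of the two losses, the method of James and Stein \cite{JamesStein} leads to a minimax estimator of the form
\begin{align}\label{eq:tri}
\Ptri_\delta:=(T^{-1})^\top\diag(\delta_1,\ldots,\delta_p)\,T^{-1};
\end{align}
see \cite{Kiefer,EatonOlkin,KG}. We denote the optimal constants for $L_j$ by $\delta^{(j)}$. For the entropy loss, they are
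\begin{align}\label{eq:delta1}
\delta_k^{(1)}=\frac{(n-k)(n-k-1)}{n-1},\qquad k=1,\ldots,p.
\end{align}

The \emph{triangular estimator} \eqref{eq:tri} changes when the variables are relabelled. Averaging over all rotations removes this defect and preserves minimaxity \cite{SharmaK,Takemura}, at the price of an integral over the orthogonal group. Krishnamoorthy and Gupta \cite{KG} proposed a much simpler remedy. If $l_1>\cdots>l_p$ are the eigenvalues of $S$ and $r_1,\ldots,r_p$ are corresponding unit eigenvectors, their \emph{spectral estimator} is
\begin{align}\label{eq:sp}
\Psp_\delta:=\sum_{k=1}^p\frac{\delta_k}{l_k}\,r_kr_k^\top .
\end{align}
Supported by simulations for both losses in \eqref{eq:losses}, they conjectured that $\Psp_\delta$ is minimax when $\delta$ is the vector of constants of the minimax triangular estimator.

The model for this conjecture is a theorem of Stein \cite{Stein} and Dey and Srinivasan \cite{DeySrinivasan} on the estimation of $\Sigma$ itself under entropy loss. There, the relevant part of the loss is linear in $\Sigma^{-1}$, and the Stein--Haff identity \cite{Stein,Haff} supplies an unbiased estimate of the risk difference. The losses in \eqref{eq:losses} involve $\Sigma$ instead, and that argument does not carry over. Perron \cite{Perron} showed by counterexamples that the passage from \eqref{eq:tri} to \eqref{eq:sp} cannot preserve minimaxity for every invariant convex loss, and he proved the conjecture for the entropy loss when $p=2$. Sheena \cite{Sheena2003} proved it for the entropy loss when $p=3$. Further bivariate results, including results for quadratic losses, are given in \cite{Sheena2002}. To our knowledge, the conjecture has remained open for $L_1$ in all dimensions $p\geq4$ and for $L_2$ in all dimensions $p\geq3$.

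\subsubsection*{Nested spectral projections}

Our approach is taken from the work of Ansari and R\"uschendorf \cite[Sections~2.3 and~3.2]{AR} on Wasserstein distances between elliptical distributions. They write a matrix as a telescoping sum of projections onto its nested leading eigenspaces, estimate each layer separately, and describe the layers by the Dirichlet law of the squared block radii of a uniform direction. We apply this scheme to \eqref{eq:sp}. If $x\sim N(0,\Sigma)$ is a further, independent observation, then $\E\tr(\Psp_\delta\Sigma)=\E[x^\top\Psp_\delta x]$, and
\begin{align}\label{eq:Qk}
x^\top\Psp_\delta x=\sum_{k=1}^p(\delta_k-\delta_{k+1})\,Q_k,
\qquad
Q_k:=\sum_{i=1}^k\frac{(r_i^\top x)^2}{l_i},
\qquad \delta_{p+1}:=0.
\end{align}
The new difficulty is that the eigenspaces are random, so that the law of $Q_k$ depends on $\Sigma$ in a complicated way. We resolve it by passing to the eigenspaces of the \emph{pooled matrix} $S+xx^\top$, in which the Dirichlet structure is exact. Our first main result, Theorem~\ref{thm:domination}, gives a coupling with
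\begin{align}\label{eq:dom-intro}
Q_k\leq\frac{D_1+\cdots+D_k}{D_{k+1}+\cdots+D_{n+1}}
\quad\text{for all }k,
\qquad
(D_1,\ldots,D_{n+1})\sim\mathrm{Dirichlet}\bigl(\tfrac12,\ldots,\tfrac12\bigr).
\end{align}
The right-hand sides have precisely the joint law of the layers of the triangular estimator.

\subsubsection*{Entropy loss}

The constants \eqref{eq:delta1} are decreasing, so all weights in \eqref{eq:Qk} are positive. From \eqref{eq:dom-intro}, we deduce in Theorem~\ref{thm:entropy} that
\begin{align*}
\cR_1(\Psp_{\delta^{(1)}},\Sigma)<\cR_1(\Ptri_{\delta^{(1)}},\Sigma)
\qquad\text{for all }p\geq2,\ n\geq p+2,\text{ and }\Sigma .
\end{align*}
This proves the conjecture for the entropy loss in its full range.

\subsubsection*{Quadratic loss}

For the quadratic loss, smaller layers reduce the quadratic part of the risk but increase its linear part. Theorem~\ref{thm:quadratic} shows that the outcome depends on the ratio $n/p$. If $n\geq100p$, the spectral estimator again dominates the triangular one and is minimax. If $p\to\infty$ and $n/p\to1$, the minimax risk is $(2/3+o(1))p$, whereas the risk of the spectral estimator at $\Sigma=I_p$ eventually exceeds $3p/4$. Hence the conjecture is false for the quadratic loss. We do not locate the transition between these two regimes.

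\subsubsection*{Organization of the paper}

Section~\ref{sec:framework} decomposes the risks along nested subspaces and introduces the Dirichlet radii of the pooled matrix. The coupling and the results on minimaxity are stated in Section~\ref{sec:main}. Section~\ref{sec:pca} draws consequences for principal components and for prediction. Appendix~\ref{app:aux} contains auxiliary results, and Appendix~\ref{app:proofs} contains the proofs.

\section{Mathematical framework}\label{sec:framework}

Unless stated otherwise, $S\sim\cW_p(n,\Sigma)$ with $\Sigma$ positive definite. We assume $n\geq p+2$ in statements about $L_1$ and $n\geq p+4$ in statements about $L_2$. These are the conditions under which \eqref{eq:tri} has finite risk.

Let $E\subseteq\R^p$ be a subspace, and let the columns of $B$ form an orthonormal basis of $E$. For a positive semidefinite matrix $M$, put
\begin{align*}
\Det{E}M:=\det(B^\top MB),
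\qquad
M_E^-:=B(B^\top MB)^{-1}B^\top\quad\text{if }\Det{E}M>0 .
\end{align*}
Neither quantity depends on the basis. A \emph{leading eigenspace} of $M$ of dimension $k$ is the span of orthonormal eigenvectors for its $k$ largest eigenvalues. Ties are resolved by a fixed measurable choice of eigenvectors.

\subsection{Preliminaries on equivariant estimation}

The group of invertible lower triangular matrices is solvable and acts transitively on the parameter space. This has the following well-known consequence.

\begin{theorem}[Triangular minimax estimators, \cite{Kiefer,JamesStein,KG}]\label{thm:classical}
Let $j\in\{1,2\}$. The risk $\cR_j(\Ptri_\delta,\Sigma)$ does not depend on $\Sigma$. If $\delta=\delta^{(j)}$ minimizes this risk, then $\Ptri_\delta$ is minimax for $L_j$ among all estimators.
\end{theorem}

Thus, an estimator is minimax if and only if its risk nowhere exceeds that of $\Ptri_{\delta^{(j)}}$.

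\subsection{Nested subspaces and exact risk decomposition}

Consider the coordinate subspaces $C_k:=\spn\{e_1,\ldots,e_k\}$ and the leading eigenspaces $E_k:=\spn\{r_1,\ldots,r_k\}$. With $\gamma_k:=\delta_k-\delta_{k+1}$ and $\delta_{p+1}=0$, summation by parts gives
\begin{align}\label{eq:layers}
\Ptri_\delta=\sum_{k=1}^p\gamma_kS_{C_k}^-,
\qquad
\Psp_\delta=\sum_{k=1}^p\gamma_kS_{E_k}^- .
\end{align}
The two estimators therefore differ only in the chain of subspaces on which $S$ is inverted. For the spectral chain, define the random variables
\begin{align}\label{eq:tauM}
\tau_k:=\tr(S_{E_k}^-\Sigma),
\qquad
M_{ab}:=\tr(S_{E_a}^-\Sigma S_{E_b}^-\Sigma).
\end{align}
For the coordinate chain, the corresponding variables have the expectations
\begin{align}\label{eq:bars}
\bar\tau_k:=\frac{k}{n-k-1},
\qquad
\bar M_{ab}=\bar M_{ba}:=\frac{a(n-1)}{(n-a)(n-a-3)(n-b-1)},\quad a\leq b;
\end{align}
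see Lemma~\ref{lem:moments}. We call
\begin{align*}
\Delta_k:=\bar\tau_k-\E\tau_k
\end{align*}
the \emph{selection effect} of the $k$th layer. It measures the effect of choosing the subspace from the data. Since $E_p=C_p$, we have $\Delta_p=0$ and $\E M_{pp}=\bar M_{pp}$.

\begin{proposition}[Risk decomposition]\label{prop:decomposition}
For every $\delta\in(0,\infty)^p$,
\begin{align}
\cR_1(\Ptri_\delta,\Sigma)-\cR_1(\Psp_\delta,\Sigma)
&=\sum_{k=1}^{p-1}\gamma_k\Delta_k,\label{eq:dec1}\\
\cR_2(\Ptri_\delta,\Sigma)-\cR_2(\Psp_\delta,\Sigma)
&=\sum_{a,b=1}^p\gamma_a\gamma_b(\bar M_{ab}-\E M_{ab})-2\sum_{k=1}^{p-1}\gamma_k\Delta_k.\label{eq:dec2}
\end{align}
\end{proposition}

The same layers give the optimal constants for the quadratic loss in closed form. Define $f_1>\cdots>f_p>0$ by
\begin{align}\label{eq:f}
\frac1{f_k}:=\frac{n}{3(n-k)(n-k+1)}+\frac{2(n-3)}{3(n-k-2)(n-k-3)},
\end{align}
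and put $f_{p+1}:=0$.

\begin{proposition}[Optimal constants]\label{prop:constants}
The unique minimizer $\delta^{(1)}$ is given by \eqref{eq:delta1}. The unique minimizer $\delta^{(2)}$ and its differences are
\begin{align}\label{eq:delta2}
\delta^{(2)}_k=\frac1{n-1}\Bigl((n-k-1)f_k-\sum_{b=k+1}^pf_b\Bigr),
\qquad
\gamma_k=\frac{n-k-1}{n-1}\,(f_k-f_{k+1})>0,
\end{align}
and the minimax risk for $L_2$ equals $p-(f_1+\cdots+f_p)/(n-1)$.
\end{proposition}

\subsection{The pooled matrix: eigenspaces and Dirichlet radii}

A random $(n+1)\times p$ matrix $Z$ is \emph{left-spherical} if $OZ$ has the same law as $Z$ for every orthogonal matrix $O$ of size $n+1$. The basic example has independent $N(0,\Sigma)$ rows. We write $x^\top$ for the last row of $Z$ and put
\begin{align}\label{eq:pooled}
A:=Z^\top Z,\qquad S:=A-xx^\top .
\end{align}
In the Gaussian example, $S\sim\cW_p(n,\Sigma)$ is independent of $x$.

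The pooled matrix $A$ is unchanged when $Z$ is replaced by $OZ$. For this reason, subspaces selected on the basis of $A$ behave like deterministic ones. This principle underlies the exact tests of L\"auter, Glimm, and Kropf \cite{LGK}. We need it in the following nested form.

\begin{lemma}[Dirichlet radii]\label{lem:dirichlet}
Let $Z$ be left-spherical and $1\leq m\leq\min\{n,p\}$. Let $G_1\subset\cdots\subset G_m$ be subspaces that are measurable functions of $A$, with $\dim G_k=k$ and $\Det{G_m}A>0$ almost surely. Then $(x^\top A_{G_k}^-x)_{k\leq m}$ has the same law as $(D_1+\cdots+D_k)_{k\leq m}$, where $(D_1,\ldots,D_{n+1})\sim\mathrm{Dirichlet}(\frac12,\ldots,\frac12)$.
\end{lemma}

\section{Main results}\label{sec:main}

We first compare the eigenspaces of $S$ with those of the pooled matrix. This determines the sign of all selection effects and settles the entropy case. We then turn to the quadratic loss, for which their size matters as well.

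\subsection{Simultaneous domination of the spectral layers}

Let $\widetilde E_k$ be the leading eigenspace of $A$ of dimension $k$. Among all $k$-dimensional subspaces $E$, the space $E_k$ maximizes $\Det{E}S$, while $\widetilde E_k$ maximizes $\Det{E}A$. Replacing $E_k$ by $\widetilde E_k$ therefore increases the numerator and decreases the denominator of
\begin{align*}
1+Q_k=\frac{\Det{E_k}A}{\Det{E_k}S}.
\end{align*}
After this replacement, Lemma~\ref{lem:dirichlet} applies. No relation between $n$ and $p$ is needed.

\begin{theorem}[Nested domination]\label{thm:domination}
Let $Z$ be a left-spherical $(n+1)\times p$ matrix, let $1\leq m\leq\min\{n,p\}$, and assume $\rank Z\geq m$ almost surely. Define $x$, $A$, and $S$ as in \eqref{eq:pooled}, and put $B_k:=x^\top A^-_{\widetilde E_k}x$. Then $(B_k)_{k\leq m}$ has the law of the Dirichlet partial sums in Lemma~\ref{lem:dirichlet}. Almost surely, $\rank S\geq m$ and
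\begin{align}\label{eq:domination}
Q_k=x^\top S_{E_k}^-x\leq\frac{B_k}{1-B_k}
\qquad\text{for all }k=1,\ldots,m.
\end{align}
In particular, $Q_k$ is stochastically at most a ratio $\chi^2_k/\chi^2_{n+1-k}$ of independent chi-squared variables. If the rows of $Z$ are independent $N(0,\Sigma)$ with $\Sigma$ positive definite, then \eqref{eq:domination} is almost surely strict for $k<p$.
\end{theorem}

\begin{corollary}[Positivity of the selection effects]\label{cor:selection}
For all $n$ and $p$ and all $1\leq k\leq\min\{p-1,n-2\}$, we have $\Delta_k>0$, that is,
\begin{align}\label{eq:selection}
\E\sum_{i=1}^k\frac{r_i^\top\Sigma r_i}{l_i}<\frac{k}{n-k-1}.
\end{align}
\end{corollary}

\subsection{Minimaxity under entropy loss}

Combining Corollary~\ref{cor:selection} with \eqref{eq:dec1} proves the conjecture for $L_1$.

\begin{theorem}[Entropy loss]\label{thm:entropy}
Let $p\geq2$ and $n\geq p+2$. If $\delta_1\geq\cdots\geq\delta_p>0$ and $\delta_1>\delta_p$, then
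\begin{align*}
\cR_1(\Psp_\delta,\Sigma)<\cR_1(\Ptri_\delta,\Sigma)\qquad\text{for every }\Sigma .
\end{align*}
In particular, the Krishnamoorthy--Gupta estimator
\begin{align*}
\Psp_{\delta^{(1)}}=\sum_{k=1}^p\frac{(n-k)(n-k-1)}{(n-1)\,l_k}\,r_kr_k^\top
\end{align*}
is minimax for the entropy loss.
\end{theorem}

\subsection{Minimaxity and its failure under quadratic loss}

In \eqref{eq:dec2}, the selection effects enter with a negative sign. The spectral estimator is minimax only if the gain in the second moments compensates for them.

\begin{theorem}[Quadratic loss]\label{thm:quadratic}
Let $p\geq2$, $n\geq p+4$, and $\delta=\delta^{(2)}$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:true} If $n\geq100p$, then $\cR_2(\Psp_\delta,\Sigma)<\cR_2(\Ptri_\delta,\Sigma)$ for every $\Sigma$. In particular, $\Psp_\delta$ is minimax.
\item\label{it:false} Along every sequence with $p\to\infty$ and $n/p\to1$,
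\begin{align*}
\lim\frac{\cR_2(\Ptri_\delta,I_p)}{p}=\frac23,
\qquad
\liminf\frac{\cR_2(\Psp_\delta,I_p)}{p}>\frac34 .
\end{align*}
Consequently, there are $\varepsilon>0$ and $p_0$ such that $\Psp_\delta$ is not minimax whenever $p\geq p_0$ and $p+4\leq n\leq(1+\varepsilon)p$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item The failure in \ref{it:false} is caused by excessive shrinkage. At $\Sigma=I_p$, the proof shows that all but a vanishing fraction of the eigenvalues $\delta_k/l_k$ of the estimate lie below $0.28$, although their target is $1$.
\item The constant $100$ is not optimized. By \ref{it:false}, no condition of the form $n\geq p+o(p)$ can replace the condition in \ref{it:true}. The theorem makes no assertion about pairs $(n,p)$ outside the two stated ranges.
\end{enumerate}
\end{remark}

\section{Consequences for principal components and prediction}\label{sec:pca}

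In process monitoring, a new observation $Y$ is compared with a reference sample $Y_1,\ldots,Y_N$ through its first $k$ principal component scores. With the sample mean $\bar Y$ and the eigenpairs $(l_i,r_i)$ of $\sum_{j}(Y_j-\bar Y)(Y_j-\bar Y)^\top$, the statistic is
\begin{align*}
T_k^2:=(N-1)\sum_{i=1}^k\frac{\bigl(r_i^\top(Y-\bar Y)\bigr)^2}{l_i}.
\end{align*}
Its customary control limit is the $F$ quantile that would be exact for $k$ directions fixed in advance; see, e.g., \cite{KourtiMacGregor}. Theorem~\ref{thm:domination} shows that estimating the directions never inflates the false alarm rate, even if $p>N$.

\begin{corollary}[Validity of the control limit]\label{cor:control}
Let $Y_1,\ldots,Y_N,Y$ be independent $N(\mu,\Sigma)$, where $\Sigma$ is positive semidefinite, and let $1\leq k\leq\min\{N-1,\rank\Sigma\}$. If $F_{k,N-k;\alpha}$ is the upper $\alpha$-quantile of the $F_{k,N-k}$ distribution, then
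\begin{align*}
\Pp\Bigl(T_k^2>\frac{k(N^2-1)}{N(N-k)}\,F_{k,N-k;\alpha}\Bigr)\leq\alpha,
\end{align*}
with equality if $\rank\Sigma=k$.
\end{corollary}

The spectral construction also improves the prediction of an independent observation $x\sim N(0,\Sigma)$ from $S$. The vector $T^{-1}x$ has a density $g$ that does not depend on $\Sigma$. Under Kullback--Leibler loss, the best predictive density that is equivariant under the triangular group is $(\det S)^{-1/2}g(T^{-1}x)$; see \cite{EatonSudderth}.

\begin{corollary}[Predictive densities]\label{cor:prediction}
Let $n\geq p\geq2$. For every $\Sigma$, the orthogonally equivariant predictive density
\begin{align*}
x\mapsto(\det S)^{-1/2}\,g\bigl(r_1^\top x/\sqrt{l_1},\ldots,r_p^\top x/\sqrt{l_p}\bigr)
\end{align*}
has strictly smaller Kullback--Leibler risk than $x\mapsto(\det S)^{-1/2}g(T^{-1}x)$.
\end{corollary}

\begin{remark}[Principal component regression]
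Let $y=X\beta+\xi$, where $X$ has $n$ independent $N(0,\Sigma)$ rows and $\xi$ is independent of $X$ with mean zero and covariance $\sigma^2I_n$. With $S=X^\top X$, regression on $k$ principal components gives $\hat\beta=S_{E_k}^-X^\top y$, whose conditional covariance given $X$ is $\sigma^2S_{E_k}^-$. The variance term of the prediction risk is therefore $\sigma^2\E\tau_k$. By Corollary~\ref{cor:selection}, it is at most $\sigma^2k/(n-k-1)$ for $k\leq\min\{p,n-2\}$, without any condition on the spectral gaps of $\Sigma$.
\end{remark}

\appendix

\section{Auxiliary results}\label{app:aux}

\subsection{Leading eigenspaces under a rank-one update}

Let $M$ be positive semidefinite, and let $B$ have $k$ orthonormal columns. By the Poincar\'e separation theorem \cite[Section~4.3]{HornJohnson}, the $i$th largest eigenvalue of $B^\top MB$ is at most the $i$th largest eigenvalue of $M$. Hence a leading eigenspace maximizes $\Det{E}M$ over all subspaces $E$ of dimension $k$.

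\begin{lemma}[Exchange of eigenspaces]\label{lem:exchange}
Let $S$ be positive semidefinite, let $x\in\R^p$, and let $A=S+xx^\top$ have rank at least $k$. Let $E$ and $\widetilde E$ be leading eigenspaces of dimension $k$ of $S$ and $A$, respectively, and assume $t:=x^\top A_{\widetilde E}^-x<1$. Then $\Det{E}S>0$ and
\begin{align*}
x^\top S_E^-x\leq\frac{t}{1-t}.
\end{align*}
Equality holds if $E=\widetilde E$, and equality implies $x\in E\cup E^\perp$.
\end{lemma}

\begin{proof}
The determinant formula for rank-one updates gives $\Det{\widetilde E}S=(1-t)\Det{\widetilde E}A>0$. By the maximality of leading eigenspaces, $\Det{E}S\geq\Det{\widetilde E}S$ and $\Det{E}A\leq\Det{\widetilde E}A$. Thus
\begin{align*}
1+x^\top S_E^-x=\frac{\Det{E}A}{\Det{E}S}\leq\frac{\Det{\widetilde E}A}{\Det{\widetilde E}S}=\frac1{1-t},
\end{align*}
with equality if $E=\widetilde E$.

Suppose that equality holds. Then $E$ also maximizes the compressed determinant of $A$. Let $B$ be an orthonormal basis matrix of $E$. The first variation of $\log\det(B^\top AB)$ in a direction $H$ with $B^\top H=0$ is $2\tr[(B^\top AB)^{-1}H^\top AB]$. It vanishes for all such $H$, so $E$ is invariant under $A$. As $E$ is invariant under $S$, it is invariant under $xx^\top$. This means that $x\in E$ or $x\perp E$.
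\end{proof}

\subsection{Wishart matrices}

\begin{lemma}[Moments for the coordinate chain]\label{lem:moments}
We have $\E\tr(S_{C_k}^-\Sigma)=\bar\tau_k$ for $n\geq p+2$ and $\E\tr(S_{C_a}^-\Sigma S_{C_b}^-\Sigma)=\bar M_{ab}$ for $n\geq p+4$.
\end{lemma}

\begin{proof}
Both traces are invariant under $(S,\Sigma)\mapsto(\Gamma S\Gamma^\top,\Gamma\Sigma\Gamma^\top)$ for invertible lower triangular $\Gamma$, so we may take $\Sigma=I_p$. The upper left $a\times a$ block $S_{11}$ of $S$ has law $\cW_a(n,I_a)$. The inverse Wishart moments \cite{Haff} are
\begin{align*}
\E\tr S_{11}^{-1}=\frac{a}{n-a-1},
\qquad
\E\tr S_{11}^{-2}=\frac{a(n-1)}{(n-a)(n-a-1)(n-a-3)} .
\end{align*}
This proves the first claim and the second claim for $a=b$.

For $a<b$, partition the upper left $b\times b$ block of $S$ into blocks of sizes $a$ and $b-a$. The upper left block of its inverse is
\begin{align*}
S_{11}^{-1}+S_{11}^{-1}S_{12}S_{22\cdot1}^{-1}S_{21}S_{11}^{-1},
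\qquad S_{22\cdot1}:=S_{22}-S_{21}S_{11}^{-1}S_{12}.
\end{align*}
The matrices $S_{11}$, $S_{21}S_{11}^{-1/2}$, and $S_{22\cdot1}$ are independent. The second is standard Gaussian, and the third has law $\cW_{b-a}(n-a,I_{b-a})$; see \cite[Theorem~3.2.10]{Muirhead}. Given $S_{11}$, the displayed block therefore has mean
\begin{align*}
\Bigl(1+\frac{b-a}{n-b-1}\Bigr)S_{11}^{-1}=\frac{n-a-1}{n-b-1}\,S_{11}^{-1}.
\end{align*}
Multiplying by $S_{11}^{-1}$ and taking the expected trace gives $\bar M_{ab}$.
\end{proof}

We use two further facts about $\cW_p(n,I_p)$ with $n\geq p$. First, its largest and smallest eigenvalues $\omega$ and $\omega_*$ satisfy
\begin{align}\label{eq:DS}
\Pp(\sqrt{\omega}>\sqrt n+\sqrt p+t)\leq e^{-t^2/2},
\qquad
\Pp(\sqrt{\omega_*}<\sqrt n-\sqrt p-t)\leq e^{-t^2/2}
\end{align}
for $t\geq0$; see \cite[Theorem~II.13]{DavidsonSzarek}. Second, if $p\to\infty$ and $n/p\to1$, the empirical distribution of $l_1/n,\ldots,l_p/n$ converges weakly in probability to the Marchenko--Pastur law \cite{MP}, which has density
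\begin{align}\label{eq:MP}
\frac1{2\pi}\sqrt{\frac{4-y}{y}},\qquad 0<y<4 .
\end{align}

\subsection{The Stein--Haff identity for a spectral projection}

This subsection is needed only for Theorem~\ref{thm:quadratic}\ref{it:true}. Let $\Omega$ be the open set of positive definite matrices with simple spectrum. On $\Omega$, put
\begin{align*}
\eta:=\min\{l_1-l_2,\ldots,l_{p-1}-l_p,l_p\},
\qquad
\Pi:=(1+l_1)^2(1+1/l_p)^2,
\qquad
w_{ik}:=\frac{l_k}{l_i-l_k}>0\quad(i<k).
\end{align*}
From now on, matrix entries refer to the eigenbasis of $S$, so that $K_{ik}:=r_i^\top Kr_k$. We write $\partial_{ik}$ for the derivative at $S$ in the direction
\begin{align*}
N^{ik}:=r_ir_k^\top+r_kr_i^\top,
\end{align*}
including the case $i=k$. In $(\partial_{ik}K)_{ik}$, the matrix $K$ is differentiated first and the entry is taken afterwards. First-order perturbation theory gives, for $i\neq k$ and any matrix function $K=\sum_j\phi_j(l_j)r_jr_j^\top$,
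\begin{align}\label{eq:perturbation}
\partial_{ik}K=\frac{\phi_i(l_i)-\phi_k(l_k)}{l_i-l_k}\,N^{ik},
\qquad
\partial_{ii}K=\phi_i'(l_i)\,N^{ii}.
\end{align}

The next lemma is a special case of the identity of Stein \cite{Stein} and Haff \cite{Haff}. We include a proof because spectral projections are singular at multiple eigenvalues. We will apply it to functions $K$ that depend on $\Sigma$, so that it yields relations between the unknown moments in \eqref{eq:tauM}.

\begin{lemma}[Integration by parts on one layer]\label{lem:steinhaff}
Let $n\geq p+7$ and $1\leq a<p$, and let $P$ be the orthogonal projection onto $E_a$. Let $K$ be a locally Lipschitz function from $\Omega$ to the symmetric matrices, with $\norm K\leq C\Pi$ and $\norm{\nabla K}\leq C\Pi(1+1/\eta)$ almost everywhere. With $\kappa_i:=K_{ii}/l_i$, we have
\begin{align}\label{eq:steinhaff}
\E\tr(\Sigma^{-1}PK)
=\E\Bigl[(n-a-1)\sum_{i\leq a}\kappa_i+\sum_{i\leq a<k}w_{ik}(\kappa_i+\kappa_k)+J\Bigr],
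\qquad
J:=\sum_{i\leq a}\sum_{k=1}^p(\partial_{ik}K)_{ik},
\end{align}
and all terms are integrable.
\end{lemma}

\begin{proof}
The density of $S$ is proportional to $(\det S)^{(n-p-1)/2}\exp(-\tr(\Sigma^{-1}S)/2)$. For a Lipschitz field $H$ of symmetric matrices with compact support in $\Omega$, integration by parts gives
\begin{align}\label{eq:ibp}
\E\tr(\Sigma^{-1}H)=\E\bigl[(n-p-1)\tr(S^{-1}H)+2\operatorname{div}H\bigr],
\qquad
2\operatorname{div}H=\sum_{i,k=1}^p(\partial_{ik}H)_{ik}.
\end{align}
We first extend \eqref{eq:ibp} to $H=(PK+KP)/2$. By \eqref{eq:perturbation}, this field satisfies the same growth bounds as $K$. The joint density of the eigenvalues is at most
\begin{align*}
C\prod_il_i^{(n-p-1)/2}e^{-cl_i}\prod_{i<k}(l_i-l_k)
\end{align*}
with positive constants depending on $n$, $p$, and $\Sigma$. Since $n\geq p+7$, it follows that $\E[\Pi\one_{\{\eta\leq\varepsilon\}}]=O(\varepsilon^2)$. In particular, $\Pi(1+1/\eta)$ is integrable. Choose Lipschitz cutoffs $\chi_\varepsilon$ with values in $[0,1]$ that equal one on $\{\eta\geq2\varepsilon,\ l_1\leq1/\varepsilon\}$, vanish outside $\{\eta\geq\varepsilon,\ l_1\leq2/\varepsilon\}$, and satisfy $\norm{\nabla\chi_\varepsilon}\leq C\varepsilon^{-1}\one_{\{\eta\leq2\varepsilon\}}+C\varepsilon$. When \eqref{eq:ibp} is applied to $\chi_\varepsilon H$, the term containing $\nabla\chi_\varepsilon$ is $O(\varepsilon)$. The other terms converge by dominated convergence. Thus \eqref{eq:ibp} holds for $H$.

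We have $\tr(S^{-1}H)=\sum_{i\leq a}\kappa_i$. In the divergence, differentiating $K$ contributes $J$. For $i\leq k$, formula \eqref{eq:perturbation} shows that $\partial_{ik}P=N^{ik}/(l_i-l_k)$ if $i\leq a<k$, and $\partial_{ik}P=0$ otherwise. Differentiating $P$ therefore contributes
\begin{align*}
\sum_{i\leq a<k}\frac{K_{ii}+K_{kk}}{l_i-l_k}
=(p-a)\sum_{i\leq a}\kappa_i+\sum_{i\leq a<k}w_{ik}(\kappa_i+\kappa_k).
\end{align*}
Adding these terms proves \eqref{eq:steinhaff}.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proofs of Section~\ref{sec:framework}}

\begin{proof}[Proof of Proposition~\ref{prop:decomposition}]
Let $T_{[k]}$ be the upper left $k\times k$ block of $T$. The first $k$ rows of $T^{-1}$ form the matrix $(T_{[k]}^{-1},0)$, and $T_{[k]}T_{[k]}^\top$ is the upper left block of $S$. Hence $(T^{-1})^\top\bigl(\sum_{i\leq k}e_ie_i^\top\bigr)T^{-1}=S_{C_k}^-$. Moreover, $S_{E_k}^-=\sum_{i\leq k}r_ir_i^\top/l_i$. This verifies \eqref{eq:layers}.

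The variables in \eqref{eq:tauM} are integrable because $0\leq\tau_k\leq\tau_p$ and $0\leq M_{ab}\leq M_{pp}$. Both estimators have determinant $\delta_1\cdots\delta_p/\det S$, so the logarithmic terms in the two entropy risks cancel. Inserting \eqref{eq:layers} into \eqref{eq:losses} and using Lemma~\ref{lem:moments} gives \eqref{eq:dec1} and \eqref{eq:dec2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:constants}]
Up to a term that does not depend on $\delta$, the entropy risk of $\Ptri_\delta$ equals
\begin{align*}
\sum_{k=1}^p\bigl[\delta_k(\bar\tau_k-\bar\tau_{k-1})-\log\delta_k\bigr],
\qquad
\bar\tau_k-\bar\tau_{k-1}=\frac{n-1}{(n-k)(n-k-1)} .
\end{align*}
Its minimizer is \eqref{eq:delta1}.

For the quadratic loss, put $\beta_k:=(n-1)/(n-k-1)$ and
\begin{align*}
\theta_k:=\frac{k(n-k-1)}{(n-k)(n-k-3)}=-1+\frac{n}{3(n-k)}+\frac{2(n-3)}{3(n-k-3)} .
\end{align*}
Then $\theta_0=0$ and $\theta_k-\theta_{k-1}=1/f_k$. Formula \eqref{eq:bars} reads
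\begin{align*}
(n-1)\bar\tau_k=k\beta_k,
\qquad
(n-1)\bar M_{ab}=\beta_a\beta_b\,\theta_{\min\{a,b\}} .
\end{align*}
In the variables $u_k:=\sum_{b\geq k}\gamma_b\beta_b$, we obtain
\begin{align*}
\cR_2(\Ptri_\delta,\Sigma)
=p+\sum_{a,b}\gamma_a\gamma_b\bar M_{ab}-2\sum_k\gamma_k\bar\tau_k
=p+\frac1{n-1}\sum_{k=1}^p\Bigl(\frac{u_k^2}{f_k}-2u_k\Bigr).
\end{align*}
The unique minimizer is $u_k=f_k$. This gives the stated risk and the formula for $\gamma_k$. Summing $\gamma_k,\ldots,\gamma_p$ gives $\delta_k^{(2)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dirichlet}]
Gram--Schmidt orthonormalization for the form $(u,v)\mapsto u^\top Av$ yields vectors $c_1,\ldots,c_m$, measurable functions of $A$, with $c_i^\top Ac_j=\one_{\{i=j\}}$ and $G_k=\spn\{c_1,\ldots,c_k\}$. Then $A_{G_k}^-=\sum_{i\leq k}c_ic_i^\top$. The vectors $Zc_1,\ldots,Zc_m$ are orthonormal in $\R^{n+1}$, and
\begin{align*}
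x^\top A_{G_k}^-x=\sum_{i\leq k}\langle e_{n+1},Zc_i\rangle^2 .
\end{align*}
Replace $Z$ by $OZ$, where $O$ is Haar distributed and independent of $Z$. This preserves the law of $Z$, leaves $A$ and the $c_i$ unchanged, and replaces $e_{n+1}$ in the last sum by the uniform unit vector $O^\top e_{n+1}$. Given $Z$, the squared coordinates of this vector in an orthonormal basis extending $Zc_1,\ldots,Zc_m$ have the $\mathrm{Dirichlet}(\frac12,\ldots,\frac12)$ law.
\end{proof}

\subsection{Proofs of Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:domination}]
The spaces $\widetilde E_1\subset\cdots\subset\widetilde E_m$ are functions of $A$, and $\Det{\widetilde E_m}A>0$ because $\rank A\geq m$. Lemma~\ref{lem:dirichlet} gives the law of $(B_k)_{k\leq m}$. In particular, $B_k\sim\mathrm{Beta}(k/2,(n+1-k)/2)$. Hence $B_k<1$ almost surely, and $B_k/(1-B_k)$ is distributed as $\chi_k^2/\chi^2_{n+1-k}$. Applying Lemma~\ref{lem:exchange} for each $k\leq m$ gives $\rank S\geq m$ and \eqref{eq:domination}.

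In the Gaussian case, $x$ has a density and is independent of $E_k$. For $1\leq k<p$, the event $x\in E_k\cup E_k^\perp$ therefore has probability zero, and the inequality is almost surely strict.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:selection}]
Apply Theorem~\ref{thm:domination} with $m=k$ to a matrix with independent $N(0,\Sigma)$ rows. Since $x$ is independent of $S$,
\begin{align*}
\E\tau_k=\E Q_k<\E\frac{\chi^2_k}{\chi^2_{n+1-k}}=\frac{k}{n-k-1}.
\end{align*}
This is \eqref{eq:selection}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
The weights $\gamma_1,\ldots,\gamma_{p-1}$ are non-negative and not all zero. By Corollary~\ref{cor:selection}, the right-hand side of \eqref{eq:dec1} is positive. The constants \eqref{eq:delta1} are positive and satisfy $\gamma_k=2(n-k-1)/(n-1)>0$ for $k<p$. Minimaxity now follows from Theorem~\ref{thm:classical}.
\end{proof}

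The proof of Theorem~\ref{thm:quadratic}\ref{it:true} rests on two lemmas. Put
\begin{align*}
V_{ik}:=\frac{r_i^\top\Sigma r_k}{\sqrt{l_il_k}},\qquad v_i:=V_{ii},
\qquad\text{so that}\qquad
\tau_a=\sum_{i\leq a}v_i,\qquad M_{ab}=\sum_{i\leq a}\sum_{k\leq b}V_{ik}^2 .
\end{align*}
For $1\leq a<p$, define
\begin{align*}
W_a:=\sum_{i\leq a<k}w_{ik},
\qquad
R_a:=\E\sum_{i\leq a<k}w_{ik}(v_i^2+v_k^2).
\end{align*}

\begin{lemma}[Second moments of the layers]\label{lem:second}
Let $n\geq p+7$, $1\leq a<p$, and $a\leq b\leq p$. Then
\begin{align}
(n-a-1)\Delta_a&=\E\sum_{i\leq a<k}w_{ik}(v_i+v_k),\label{eq:first}\\
\bar M_{ab}-\E M_{ab}&\geq\frac{\Delta_a+\one_{\{b=p\}}R_a}{n-a-1}.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:steinhaff} three times. For $K=\Sigma$, the left-hand side of \eqref{eq:steinhaff} equals $a$, while $\kappa_i=v_i$ and $J=0$. This gives \eqref{eq:first}.

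For $i\leq a$ and every $k$, formula \eqref{eq:perturbation} yields
\begin{align}\label{eq:dS}
\partial_{ik}S_{E_b}^-=\frac{c_{ik}}{l_il_k}\,N^{ik},
\qquad
c_{ik}:=\begin{cases}-1,&k\leq b,\\ w_{ik},&k>b.\end{cases}
\end{align}
It also shows that the next two choices of $K$ satisfy the growth conditions of Lemma~\ref{lem:steinhaff}.

Take $K=\tau_b\Sigma$. Then $\tr(\Sigma^{-1}PK)=a\tau_b$ and $\kappa_i=\tau_bv_i\geq0$. By \eqref{eq:dS},
\begin{align*}
J=2\sum_{i\leq a}\sum_{k=1}^pc_{ik}V_{ik}^2\geq-2M_{ab}.
\end{align*}
Hence
\begin{align}\label{eq:ineqA}
a\,\E\tau_b\geq(n-a-1)\E[\tau_a\tau_b]-2\E M_{ab}.
\end{align}

Next, take $K=\Sigma S_{E_b}^-\Sigma$. Since $S_{E_b}^-P=S_{E_a}^-$, we have $\tr(\Sigma^{-1}PK)=\tau_a$. Moreover, $\kappa_i=\sum_{j\leq b}V_{ij}^2\geq0$, so that $\sum_{i\leq a}\kappa_i=M_{ab}$. If $b=p$, then $\kappa_i\geq v_i^2$ for every $i$. By \eqref{eq:dS},
\begin{align*}
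J=\sum_{i\leq a}\sum_{k=1}^pc_{ik}(v_iv_k+V_{ik}^2)\geq-\tau_a\tau_b-M_{ab}.
\end{align*}
Hence
\begin{align}\label{eq:ineqB}
\E\tau_a\geq(n-a-2)\E M_{ab}-\E[\tau_a\tau_b]+\one_{\{b=p\}}R_a .
\end{align}

Multiply \eqref{eq:ineqB} by $n-a-1$ and add \eqref{eq:ineqA}. The terms $\E[\tau_a\tau_b]$ cancel. Since $(n-a-1)(n-a-2)-2=(n-a)(n-a-3)$, we obtain
\begin{align*}
(n-a)(n-a-3)\,\E M_{ab}\leq(n-a-1)\bigl(\E\tau_a-\one_{\{b=p\}}R_a\bigr)+a\,\E\tau_b .
\end{align*}
On the other hand, \eqref{eq:bars} gives $(n-a)(n-a-3)\bar M_{ab}=(n-a-1)\bar\tau_a+a\bar\tau_b$. Subtracting, and using $\Delta_a,\Delta_b\geq0$ and $(n-a)(n-a-3)\leq(n-a-1)^2$, proves \eqref{eq:second}.
\end{proof}

To compare $R_a$ with $\Delta_a$, we need to know that weighting by $W_a$ does not make the $v_i$ too small. Let $\omega$ and $\omega_*$ be the largest and smallest eigenvalues of $\Sigma^{-1/2}S\Sigma^{-1/2}\sim\cW_p(n,I_p)$. In the Loewner order,
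\begin{align}\label{eq:loewner}
\omega_*\Sigma\leq S\leq\omega\Sigma,
\qquad\text{and hence}\qquad v_i\geq1/\omega\quad\text{for all }i.
\end{align}

\begin{lemma}[Weighted bound for the largest eigenvalue]\label{lem:weighted}
If $n\geq100p$ and $1\leq a<p$, then $0<\E W_a<\infty$ and $\E[W_a\,\omega]\leq10n\,\E W_a$.
\end{lemma}

\begin{proof}
Note that $n\geq200$. The variable $W_a$ is positive, and it is integrable because $W_a\leq p^2\Pi/\eta$. Put $\rho:=l_{a+1}/l_a$ and $h:=(\omega-9n)_+$. Since $\omega\leq9n+h$, it suffices to prove $\E[W_ah]\leq\E W_a$.

We first remove the singularity of $W_a$. Apply Lemma~\ref{lem:steinhaff} to $K=\phi S$ with $\phi:=\rho h$, which satisfies the growth conditions. Here $\kappa_i=\phi$ and $J=a(p+1)\phi+2\partial_{PS}\phi$, where $\partial_{PS}$ is the derivative in the direction $PS$. Therefore,
\begin{align*}
\E\bigl[\phi\tr(\Sigma^{-1}PS)\bigr]=\E\bigl[a(n+p-a)\phi+2W_a\phi+2\partial_{PS}\phi\bigr].
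\end{align*}
We have $\partial_{PS}\rho=-\rho$. Since $PS$ is positive semidefinite, $\partial_{PS}h\geq0$ almost everywhere. Thus $\partial_{PS}\phi\geq-\phi$. As $a(n+p-a)\geq2$ and $\tr(\Sigma^{-1}PS)\leq\tr(\Sigma^{-1}S)\leq p\omega$, it follows that
\begin{align*}
2\,\E[W_a\rho h]\leq p\,\E[\omega\rho h].
\end{align*}
The sum $W_a$ has at most $p^2/4$ terms. The largest one is $w_{a,a+1}=\rho+\rho w_{a,a+1}\leq\rho+\rho W_a$. Consequently,
\begin{align}\label{eq:desing}
\E[W_ah]\leq\frac{p^2}4\,\E\Bigl[\rho h\Bigl(1+\frac{p\omega}2\Bigr)\Bigr]
\leq\frac{p^3}4\,\E\bigl[\rho\,\omega^2\one_{\{\omega>9n\}}\bigr].
\end{align}

Next, we remove the dependence on $\Sigma$. Let $\sigma_1\geq\cdots\geq\sigma_p$ be its eigenvalues, and put $s:=\sigma_{a+1}/\sigma_a$. By \eqref{eq:loewner}, we have $\omega_*\sigma_i\leq l_i\leq\omega\sigma_i$, and hence
\begin{align}\label{eq:rho}
s\,\frac{\omega_*}{\omega}\leq\rho\leq s\,\frac{\omega}{\omega_*}.
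\end{align}
We use \eqref{eq:DS} with $\sqrt p\leq0.1\sqrt n$. The choice $t=0.2\sqrt n$ shows that $\omega_*/\omega\geq(0.7/1.3)^2$ with probability at least $1-2e^{-4}$. Thus
\begin{align}\label{eq:Wlower}
\E W_a\geq\E\rho\geq s/4 .
\end{align}
The choice $t=1.9\sqrt n$ gives $\Pp(\omega>9n)\leq e^{-1.8n}$. Furthermore, $\E\omega_*^{-2}\leq\bar M_{pp}\leq1$. Since $\omega\leq\tr(\Sigma^{-1}S)\sim\chi^2_{np}$, we also have $\E\omega^{12}\leq(np+22)^{12}\leq n^{24}$. By \eqref{eq:desing}, \eqref{eq:rho}, and H\"older's inequality with exponents $2$, $4$, and $4$,
\begin{align*}
\E[W_ah]\leq\frac{sp^3}4\,\E\bigl[\omega_*^{-1}\omega^3\one_{\{\omega>9n\}}\bigr]
\leq\frac s4\,n^9e^{-0.45n}\leq\frac s4,
\end{align*}
where the last step uses $n\geq200$. Together with \eqref{eq:Wlower}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
\emph{Part \ref{it:true}.}
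Fix $a<p$. For random variables $\xi_1,\ldots,\xi_p$, consider the average
\begin{align*}
\langle\xi\rangle:=\frac1{2\E W_a}\,\E\sum_{i\leq a<k}w_{ik}(\xi_i+\xi_k).
\end{align*}
This is an expectation with respect to a probability measure. Jensen's inequality, \eqref{eq:loewner}, and Lemma~\ref{lem:weighted} give
\begin{align*}
\langle v\rangle\geq\langle1/\omega\rangle\geq\frac1{\langle\omega\rangle}\geq\frac1{10n},
\qquad
\langle v^2\rangle\geq\langle v\rangle^2\geq\frac{\langle v\rangle}{10n}.
\end{align*}
By \eqref{eq:first}, this means that $R_a\geq(n-a-1)\Delta_a/(10n)$. Inserting this into \eqref{eq:second} with $b=p$ yields
\begin{align*}
\bar M_{ap}-\E M_{ap}\geq\Bigl(\frac1{n-a-1}+\frac1{10n}\Bigr)\Delta_a\geq\frac{11}{10n}\,\Delta_a .
\end{align*}
All $\gamma_k$ are positive by Proposition~\ref{prop:constants}, and all differences $\bar M_{ab}-\E M_{ab}$ are non-negative by Lemma~\ref{lem:second}. In the double sum in \eqref{eq:dec2}, we may therefore keep only the pairs $(a,p)$ and $(p,a)$ with $a<p$. This gives
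\begin{align}\label{eq:final}
\cR_2(\Ptri_\delta,\Sigma)-\cR_2(\Psp_\delta,\Sigma)
\geq2\Bigl(\frac{11\gamma_p}{10n}-1\Bigr)\sum_{a=1}^{p-1}\gamma_a\Delta_a .
\end{align}
The definition \eqref{eq:f} implies
\begin{align}\label{eq:fbounds}
\frac{(n-k-2)(n-k-3)}{n-2}\leq f_k\leq\frac{(n-k)(n-k+1)}{n-2},
\qquad k=1,\ldots,p.
\end{align}
Since $p\geq2$ and $n\geq100p$, we obtain
\begin{align*}
\gamma_p\geq\frac{(n-p-1)(n-p-2)(n-p-3)}{n^2}\geq n-3p-6\geq0.94\,n>\frac{10n}{11}.
\end{align*}
By Corollary~\ref{cor:selection}, the right-hand side of \eqref{eq:final} is positive. Minimaxity follows from Theorem~\ref{thm:classical}.

\emph{Part \ref{it:false}.}
By \eqref{eq:fbounds}, we have $f_k/n=(1-k/n)^2+O(1/n)$ uniformly in $k\leq p$. Proposition~\ref{prop:constants} therefore gives
\begin{align*}
\frac{\cR_2(\Ptri_\delta,I_p)}p\longrightarrow1-\int_0^1u^2\dd u=\frac23 .
\end{align*}
For $u\in(0,1)$, put $k(u):=\lceil(1-u)p\rceil$. By \eqref{eq:delta2},
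\begin{align*}
\frac{\delta_{k(u)}}n\longrightarrow u^3-\int_0^ut^2\dd t=\frac23u^3 .
\end{align*}
At $\Sigma=I_p$, the ratio $l_{k(u)}/n$ converges in probability to the $u$-quantile $q(u)$ of the law \eqref{eq:MP}. The density \eqref{eq:MP} is at most $1/(\pi\sqrt y)$, so its distribution function is at most $2\sqrt y/\pi$. Hence $q(u)\geq\pi^2u^2/4$, and $\delta_{k(u)}/l_{k(u)}$ converges in probability to a number in $[0,cu]$, where
\begin{align*}
c:=\frac{8}{3\pi^2}=0.2701\ldots
\end{align*}
Since
\begin{align*}
\frac{\cR_2(\Psp_\delta,I_p)}p=\int_0^1\E\Bigl(1-\frac{\delta_{k(u)}}{l_{k(u)}}\Bigr)^2\dd u,
\end{align*}
Fatou's lemma yields
\begin{align*}
\liminf\frac{\cR_2(\Psp_\delta,I_p)}p\geq\int_0^1(1-cu)^2\dd u=1-c+\frac{c^2}3>0.754 .
\end{align*}
Finally, if no $\varepsilon$ and $p_0$ as in the statement existed, then $\Psp_\delta$ would be minimax along some sequence with $p\to\infty$ and $n/p\to1$. This contradicts the two limits.
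\end{proof}

\subsection{Proofs of Section~\ref{sec:pca}}

\begin{proof}[Proof of Corollary~\ref{cor:control}]
The centered scatter matrix has the law of $\sum_{j\leq n}X_jX_j^\top$ with $n=N-1$ and independent $X_j\sim N(0,\Sigma)$. It is independent of $x:=\sqrt{N/(N+1)}\,(Y-\bar Y)\sim N(0,\Sigma)$. Moreover, $T_k^2=(N^2-1)Q_k/N$. By Theorem~\ref{thm:domination}, the variable $Q_k$ is stochastically at most $kF_{k,N-k}/(N-k)$, which proves the bound. If $\rank\Sigma=k$, then $E_k$ and $\widetilde E_k$ both equal the range of $\Sigma$, and equality holds in Lemma~\ref{lem:exchange}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prediction}]
Put $z:=T^{-1}x$ and $\bar Q_k:=z_1^2+\cdots+z_k^2=x^\top S_{C_k}^-x$. Then $1+\bar Q_k=(1-x^\top A_{C_k}^-x)^{-1}$. By Lemma~\ref{lem:dirichlet}, the vector $(\bar Q_k)_{k\leq p}$ has the law of $(B_k/(1-B_k))_{k\leq p}$. The stick-breaking property of the Dirichlet law shows that the variables $z_k^2/(1+\bar Q_{k-1})$ are independent and distributed as $\chi_1^2/\chi^2_{n+1-k}$. The law of $z$ is also invariant under coordinatewise changes of sign. Multiplying the conditional densities of $z_1,\ldots,z_p$, we find
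\begin{align*}
g(z)\propto\prod_{k=1}^p\frac{(1+\bar Q_{k-1})^{(n-k+1)/2}}{(1+\bar Q_k)^{(n-k+2)/2}}
=(1+\bar Q_p)^{-(n-p+2)/2}\prod_{k=1}^{p-1}(1+\bar Q_k)^{-1}.
\end{align*}
Since $Q_p=\bar Q_p$, the risk of the triangular density minus the risk of the spectral density equals
\begin{align*}
\sum_{k=1}^{p-1}\bigl(\E\log(1+\bar Q_k)-\E\log(1+Q_k)\bigr).
\end{align*}
Each term is finite, and each is positive by the strict form of Theorem~\ref{thm:domination}.
\end{proof}

\end{document}
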